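# A short proof of the Lipschitz classification of linear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Wynne classified finite-dimensional linear flows up to orbit equivalences that are bi-Lipschitz near the origin. We give a short, self-contained proof of their theorem that uses neither the Hölder nor the topological classification. We first blow up the equivalence to make it globally bi-Lipschitz. If there is an eigenvalue off the imaginary axis, the distance to one invariant subspace then serves as a clock for all orbits at once.

## 1. The theorem and its background

Let $A,B$ be linear operators on a finite-dimensional real normed space $X$, and put $\Phi_t=e^{tA}$, $\Psi_t=e^{tB}$. The flows are *Lipschitz equivalent* if there is a homeomorphism $g$ of $X$ with $g(0)=0$ that maps each $\Phi$-orbit onto a $\Psi$-orbit, with $g$ and $g^{-1}$ Lipschitz near $0$. Nothing is assumed about the parametrization or orientation of orbits. The flows are *Lipschitz conjugate* if $g$ can be chosen with $g\circ\Phi_t=\Psi_t\circ g$ for all $t$.

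Jordan blocks are taken over $\mathbb C$ and counted with multiplicity. Write $A\approx B$ if

- **(a)** the eigenvalues of $A$ and $B$ have the same real parts, with multiplicities;
- **(b)** $A$ and $B$ have the same Jordan blocks of size at least $2$;
- **(c)** $A$ and $B$ have the same Jordan blocks with eigenvalue in $i\mathbb R$.

**Theorem** (Berger–Wynne [2, Theorem 1.1]). *The following are equivalent.*

1. *$e^{tA}$ and $e^{tB}$ are Lipschitz equivalent.*
2. *$e^{tA}$ and $e^{t\alpha B}$ are Lipschitz conjugate for some real $\alpha\neq0$.*
3. *$A\approx\alpha B$ for some real $\alpha\ne0$.*

*Moreover, $e^{tA}$ and $e^{tB}$ are Lipschitz conjugate if and only if $A\approx B$.*

In the language of [2], (a) is Lyapunov similarity, (b) is similarity of the anti-diagonal parts, (a) and (b) together are Lipschitz similarity, and (c) is similarity of the central parts. Thus statement 3 is both (iii) and (iv) of [2, Theorem 1.1].

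### Previous work

The topological classification of linear flows is due to Kuiper [4] and Ladis [5]; see [1] for an elementary proof. Lipschitz conjugacy was characterized in essence by Kawan and Stender [3], using Rademacher's theorem. See also McSwiggen and Meyer [6], and the comments on both papers in [2, Remark 3.2].

The only proof of the full theorem that I know of is the one in [2]. It imports the same authors' Hölder classification and two related results [2, Propositions 1.3, 3.1, 3.3]. These supply the constant $\alpha$ and conditions (a) and (c). To obtain (b), it determines the "distortion points" of stable flows, descends inductively through a filtration, and compares auxiliary bounded flows.

### What is new

The contribution here is the proof. Its main step is Proposition 2: for a *globally* bi-Lipschitz equivalence, one eigenvalue off the imaginary axis forces the time change to be $\alpha t+O(1)$, uniformly over all orbits and all $t\in\mathbb R$. This handles stable, unstable and central directions together. It removes both the Hölder classification and the induction.

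The corresponding bound in [2, Theorem 4.6] concerns stable flows, in forward time, one orbit at a time. For equivalences that are bi-Lipschitz only near $0$, it can fail even for hyperbolic flows [2, Remark 4.8]. This is why we blow up first. We also prove (c) directly, without the Kuiper–Ladis theorem.

We use only the Jordan form, the flow-box theorem, the Arzelà–Ascoli theorem, and the fact that bi-Lipschitz maps preserve dimension.

Several ideas are borrowed. Blowing up bi-Lipschitz germs is standard in Lipschitz geometry; see [7]. The invariance of the relation $\sim$ below comes from [6] and [2]. The Claim in Section 4 is a shorter substitute for the distortion-point argument of [2]. The logarithmic time lag in Lemma 3 comes from the proof of [2, Lemma 5.1]. Recovering frequencies from periods is classical, and the spiral map of Section 6 also appears in [2].

## 2. Notation

Write $X=\bigoplus_{a\in\mathbb R}X_a$, where $X_a$ is the spectral subspace of $A$ for the eigenvalues with real part $a$. By the Jordan form,
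$$\Phi_t=e^{at}R_te^{tN}\quad\text{on }X_a .$$
Here $N$ is the nilpotent part of $A$, and $R_t$ acts as $e^{i\omega t}$ on the complex generalized eigenspace of $a+i\omega$. The operators $R_t$ commute with $N$.

Primes denote the corresponding objects for $B$. We give the source and target copies of $X$ Euclidean norms for which $R_t$ and $R'_t$, respectively, are isometries.

We write $f\asymp f'$ if each of $f,f'$ is at most a constant times the other. For sequences of nonzero vectors, $u_n\sim v_n$ means $|u_n-v_n|=o(|v_n|)$, and likewise for functions of $t$. This is an equivalence relation, and it implies $|u_n|/|v_n|\to1$. Any bi-Lipschitz map $h$ with $h(0)=0$ preserves it, because
$$|h(u)-h(v)|/|h(v)|\asymp|u-v|/|v|.$$

For $j\ge-1$ put $X_{a,j}=X_a\cap\ker N^{j+1}$. Thus $X_{a,-1}=\{0\}$, and $X_{a,j}=X_a$ for large $j$. Expanding $e^{tN}$ gives
$$x\in X_{a,j}\iff|\Phi_tx|=O(e^{at}|t|^j)\quad\text{as }|t|\to\infty. \tag{1}$$
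If $j\geq 0$ and $x\in X_{a,j}\setminus X_{a,j-1}$, it also gives
$$\Phi_tx\sim t^je^{at}R_ty\quad\text{as }|t|\to\infty,\qquad\text{where } y=N^jx/j!\in X_{a,0}. \tag{2}$$

## 3. Blowing up

**Lemma 1.** *Let $\Phi,\Psi$ be Lipschitz equivalent. Then there are a globally bi-Lipschitz bijection $h:X\to X$ with $h(0)=0$, a constant $K$, and $K$-bi-Lipschitz bijections $\tau_x:\mathbb R\to\mathbb R$ with $\tau_x(0)=0$, such that*
$$h(\Phi_tx)=\Psi_{\tau_x(t)}h(x)\qquad(x\in X,\ t\in\mathbb R). \tag{3}$$
*If the flows are Lipschitz conjugate, one can take $\tau_x(t)=t$.*

*Proof.* Let $g$ be the given equivalence. It preserves one-point orbits, so $g(\ker A)=\ker B$. Hence, for $z$ in a small ball $U$ about $0$ on which $g$ is bi-Lipschitz,
$$|Az|\asymp\operatorname{dist}(z,\ker A)\asymp\operatorname{dist}(g(z),\ker B)\asymp|Bg(z)|.$$

Fix $x\notin\ker A$. The path $\gamma(t)=g(\Phi_tx)$ lies in one $\Psi$-orbit. That orbit meets a flow box in at most countably many flow segments. A countable connected subset of a transversal is a point, so $\gamma$ locally stays in one segment. Thus, locally, $\gamma(t)=\Psi_{\sigma(t)}g(x)$ with $\sigma$ continuous. On a common interval, two such local lifts differ by a constant period of $g(x)$. They can therefore be patched to a continuous lift $\sigma_x:\mathbb R\to\mathbb R$ with $\sigma_x(0)=0$. Since $\gamma$ is locally injective, $\sigma_x$ is strictly monotone.

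Suppose $z=\Phi_tx\in U$, and put $\delta=\sigma_x(t+s)-\sigma_x(t)$. As $s\to0$,
$$(1+o(1))\,|\delta|\,|Bg(z)|=|\Psi_\delta g(z)-g(z)|\asymp|\Phi_sz-z|=(1+o(1))\,|s|\,|Az|.$$
So $1/K\le|\delta/s|\le K$ for small $s$, with $K$ independent of $x$ and $t$. Hence the monotone function $\sigma_x$ is $K$-bi-Lipschitz on every interval on which $\Phi_tx$ stays in $U$.

Put $g_n(x)=n\,g(x/n)$. By linearity of the flows,
$$g_n(\Phi_tx)=\Psi_{\sigma_{x/n}(t)}\,g_n(x).$$
The maps $g_n$ and $g_n^{-1}$ fix $0$ and have a common Lipschitz constant on balls whose radii tend to infinity. By Arzelà–Ascoli, along a subsequence they converge locally uniformly to mutually inverse Lipschitz maps $h$ and $h^{-1}$.

For a given $x\notin\ker A$, the functions $\sigma_{x/n}$ are $K$-bi-Lipschitz on intervals that exhaust $\mathbb R$. A further subsequence converges to the required $\tau_x$. For $x\in\ker A$ we have $h(x)\in\ker B$, so any $\tau_x$ satisfies (3). Finally, if $g$ is a conjugacy, then so are $g_n$ and $h$. ∎

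Fix $h$ and $\tau_x$ as in the lemma. The situation is symmetric, since $h^{-1}$ satisfies the analogue of (3) with the time changes $\tau_x^{-1}$. By (3), $h(\ker A)=\ker B$. So for $x\notin\ker A$, the periods $\{s:\Psi_sh(x)=h(x)\}$ form a discrete group. We record three consequences of the lemma.

**Continuity.** For $x\notin\ker A$, two choices of $\tau_x$ differ by a continuous function that takes values in this group and vanishes at $0$. So $\tau_x$ is unique. If $x_n\to x$, every subsequential limit of $\tau_{x_n}$ satisfies (3) at $x$. By Arzelà–Ascoli, $x\mapsto\tau_x(t)$ is therefore continuous on $X\setminus\ker A$.

**Periodic points.** Let $x\notin\ker A$ and $\Phi_Tx=x$ with $T\ne0$. Then $\tau_x(t+T)-\tau_x(t)$ takes values in the same group, so it is constant. Hence
$$\tau_x(t)=\frac{\tau_x(T)}{T}\,t+O(1). \tag{4}$$

**Growth.** We have
$$|\Psi_{\tau_x(t)}h(x)|\asymp|\Phi_tx|. \tag{5}$$
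Since $|\tau_x(t)|\asymp|t|$, it follows from (1) that $h(X_{0,j})=X'_{0,j}$ for all $j$. In particular, $X=X_0$ if and only if $X=X_0'$.

## 4. The time change is almost linear

**Proposition 2.** *There is a real $\alpha\ne0$ with the following property.*

- *If $X\neq X_0$, then $|\tau_x(t)-\alpha t|$ is bounded uniformly in $x\notin\ker A$ and $t\in\mathbb R$.*
- *If $X=X_0$, then $|\tau_x(t)-\alpha t|$ is bounded in $t$ for each $x\in X_{0,0}\setminus\ker A$.*

*Proof when $X\ne X_0$.* We may change the signs of $A$ and $B$, as this only changes signs in $\tau_x$ and $\alpha$. Let $a$ and $b$ be the largest real parts of eigenvalues of $A$ and $B$. Choose the sign of $A$ so that $a>0$. Choose the sign of $B$ as follows.

- If $\operatorname{rank}A\ge2$, then $X\setminus\ker A$ is connected, so $\tau_x(1)$ has constant sign on it. Choose the sign of $B$ so that these $\tau_x$ are all increasing. Some $\Phi$-orbit grows exponentially in forward time, so (5) gives $b>0$.
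- If $\operatorname{rank}A=1$, then $\operatorname{rank}B=1$, because $h(\ker A)=\ker B$. Each of $A,B$ has exactly one nonzero eigenvalue. Choose the sign of $B$ so that $b>0$.

Let $\pi$ be the spectral projection onto $X_a$. Let $m\geq 0$ be maximal with $N^m\pi\neq0$, and put $P=N^m\pi/m!$. Then $\ker A\subset\ker P$, and
$$\Phi_t=t^me^{at}\bigl(R_tP+O(1/t)\bigr)\quad\text{as }t\to+\infty, \tag{6}$$
$$|P\Phi_tx|=e^{at}|Px|\quad\text{for all }x\text{ and }t. \tag{7}$$
The same formulas hold for $\Psi$, with $b,m',R',P'$.

**Claim.** $h(\ker P)=\ker P'$.

In rank one, $\ker P=\ker A$ and $\ker P'=\ker B$, so the Claim holds. Otherwise the time changes are increasing, and by symmetry it suffices to rule out a point $x$ with $Px=0$ and $P'h(x)\ne0$.

Given such an $x$, choose $v$ with $Pv\neq0$ and put $x_n^\pm=x\pm v/n$. Both sequences $P'h(x_n^\pm)$ tend to $P'h(x)\ne0$. So (6) for $\Psi$ gives
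$$\Psi_{n^2}h(x_n^+)\sim\Psi_{n^2}h(x_n^-).$$
Applying $h^{-1}$, we get $\Phi_{p_n}x_n^+\sim\Phi_{q_n}x_n^-$ for some $p_n,q_n\ge n^2/K$. Now $Px_n^\pm=\pm Pv/n$, while the error term in (6) at these times is $O(1/n^2)$. Therefore
$$p_n^me^{ap_n}R_{p_n}Pv\ \sim\ -\,q_n^me^{aq_n}R_{q_n}Pv. \tag{8}$$
Taking norms gives $m\log(p_n/q_n)+a(p_n-q_n)\to0$. The two terms never have opposite signs, so $p_n-q_n\to0$. But (8) then gives $R_{p_n-q_n}Pv\to-Pv$, that is, $Pv=-Pv$. This contradiction proves the Claim.

Since $h$ is globally bi-Lipschitz, the Claim gives, uniformly in $z\in X$,
$$|Pz|\asymp\operatorname{dist}(z,\ker P)\asymp\operatorname{dist}(h(z),\ker P')\asymp|P'h(z)|.$$
Apply this to $z=\Phi_tx$ and to $z=x$, where $Px\neq0$, and divide. By (3) and (7),
$$e^{b\tau_x(t)}=\frac{|P'h(\Phi_tx)|}{|P'h(x)|}\asymp\frac{|P\Phi_tx|}{|Px|}=e^{at}.$$
So $|\tau_x(t)-(a/b)t|$ is bounded uniformly in $t$ and $x\notin\ker P$. The complement of $\ker P$ is dense, so by continuity the same bound holds for all $x\notin\ker A$. ∎

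*Proof when $X=X_0$.* Put $Z=X_{0,0}\setminus\ker A$. If $Z$ is empty, take $\alpha=1$. Otherwise $X_{0,0}$ is the direct sum of $\ker A$ and at least one plane on which $\Phi$ rotates. So $Z$ is connected and contains a periodic point. By (4), the assertion holds at that point with $\alpha=\tau_x(T)/T\neq0$. It thus suffices to show that $\tau_z-\tau_x$ is bounded whenever $z\in Z$ is close enough to a given $x\in Z$.

We have $\Phi_t=R_t$ on $X_{0,0}$ and $\Psi_t=R'_t$ on its image $X'_{0,0}$. Choose $r>0$ with $\varepsilon:=|R'_rh(x)-h(x)|>0$. Put $\delta=\tau_z-\tau_x$, and let $L$ be a Lipschitz constant of $h$. Then
$$
\begin{aligned}
|R'_{\delta(t)}h(x)-h(x)|&=|R'_{\tau_z(t)}h(x)-R'_{\tau_x(t)}h(x)|\\
&\le|h(x)-h(z)|+|h(R_tz)-h(R_tx)|\le2L|z-x|.
\end{aligned}
$$
If $2L|z-x|<\varepsilon$, then $\delta$ never takes the values $\pm r$. It is continuous and $\delta(0)=0$, so $|\delta|<r$. ∎

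## 5. Reading off the Jordan blocks

Replace $B$ by $\alpha B$ and $\tau_x$ by $\tau_x/\alpha$. For $x\in\ker A$, set $\tau_x(t)=t$. In this section we prove that now $A\approx B$.

By Proposition 2, $\tau_x(t)=t+O(1)$ for all $x\in X_{0,0}$, and for all $x\in X$ if $X\ne X_0$. It follows that
$$h(X_{a,j})=X'_{a,j}\quad\text{for all }a\text{ and }j. \tag{9}$$
Indeed, the case $a=0$ was proved in Section 3. For $a\neq0$, both spaces are trivial if $X=X_0$, and otherwise (9) follows from (1) and (5). In particular $\dim X_a=\dim X'_a$, which is condition (a).

For $j\ge0$ and real $T\neq0$, consider the linear subspace
$$V=V_{a,j,T}=\{x\in X_{a,j}:\ R_TN^jx=N^jx\}.$$

**Lemma 3.** *If $a=0$ or $j\ge1$, then $h(V)=V'$.*

*Proof.* By symmetry it suffices to show that $h(x)\in V'$ for each $x\in V$. If $x\in X_{a,j-1}$, this follows from (9). Otherwise $y=N^jx/j!$ and $y'=(N')^jh(x)/j!$ are both nonzero, again by (9). We know that $R_Ty=y$ and must show that $R'_Ty'=y'$.

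*Case $a=0$.* The points $z_n=n^jR_ny$ lie in $X_{0,0}$ and are fixed by $\Phi_T$. We have $\tau_{z_n}(T)=T$. This holds by convention if $z_n\in\ker A$, and otherwise by comparing (4) with $\tau_{z_n}(t)=t+O(1)$. So $R'_Th(z_n)=\Psi_Th(z_n)=h(z_n)$.

By (2), $z_n\sim\Phi_nx$. With $p_n=\tau_x(n)$, this gives
$$h(z_n)\sim\Psi_{p_n}h(x)\sim p_n^jR'_{p_n}y'.$$
Hence $y'=\lim p_n^{-j}R'_{-p_n}h(z_n)$ is fixed by $R'_T$.

*Case $a\ne0$ and $j\ge1$.* Replacing $T$ by $-T$ changes neither $V$ nor $V'$, so assume $aT>0$. Define $t_n\to+\infty$ by $t_n^j=e^{anT}$. By (2) and $R_Ty=y$,
$$\Phi_{t_n}x\sim e^{a(t_n+nT)}R_{t_n}y=\Phi_{t_n+nT}\,y.$$
Applying $h$ gives $\Psi_{p_n}h(x)\sim\Psi_{q_n}h(y)$, where $p_n=\tau_x(t_n)$ and $q_n=\tau_y(t_n+nT)$.

Since $p_n=t_n+O(1)$, we have $p_n^j/e^{anT}\to1$. Also $h(y)\in X'_{a,0}$ by (9). So (2) for $\Psi$ yields
$$e^{a(p_n+nT)}R'_{p_n}y'\sim e^{aq_n}R'_{q_n}h(y).$$
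With $r_n=q_n-p_n-nT$, this reads
$$R'_{-nT}\,y'\sim e^{ar_n}R'_{r_n}h(y).$$
Taking norms shows that $r_n$ converges. Hence $R'_{-nT}\,y'$ converges. Consecutive terms of this sequence are at the constant distance $|R'_Ty'-y'|$, which must therefore be $0$. ∎

Let $\nu_j(\lambda)$ be the number of Jordan blocks of $A$ with eigenvalue $\lambda$ and size greater than $j$. The restriction of $N^j$ to $X_{a,j}$ has kernel $X_{a,j-1}$. Its complexified image has a basis consisting of one eigenvector from each block of size greater than $j$ whose eigenvalue has real part $a$. Therefore, for $\omega>0$,
$$\dim V_{a,j,2\pi/\omega}-\dim X_{a,j-1}=\sum_{k\in\mathbb Z}\nu_j(a+ik\omega).$$

Suppose $a=0$ or $j\ge1$, and put $\mu(\omega)=\nu_j(a+i\omega)-\nu'_j(a+i\omega)$. This function is even and has finite support. Since $h$ preserves dimension, (9) and Lemma 3 give
$$\sum_{k\in\mathbb Z}\mu(k\omega)=0\qquad\text{for all }\omega>0 .$$
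Taking $\omega$ large gives $\mu(0)=0$. If $\mu$ were not identically zero, the largest $\omega$ in its support would give $2\mu(\omega)=0$, a contradiction.

Thus $\nu_j(\lambda)=\nu'_j(\lambda)$ whenever $j\ge1$ or $\lambda\in i\mathbb R$. The number of blocks with eigenvalue $\lambda$ and size exactly $s$ is $\nu_{s-1}(\lambda)-\nu_s(\lambda)$. This proves (b) and (c), so $A\approx B$.

## 6. Proof of the theorem

Sections 3–5 prove 1 ⇒ 3. If the flows are Lipschitz conjugate, Lemma 1 gives $\tau_x(t)=t$. Section 5 then applies with $\alpha=1$ and gives $A\approx B$. The implication 2 ⇒ 1 is trivial.

It remains to show that $A\approx B$ implies Lipschitz conjugacy. Applied to $A$ and $\alpha B$, this also gives 3 ⇒ 2.

For real $a\ne0$ and $\omega$, define $f:\mathbb C\to\mathbb C$ by
$$f(z)=z\,e^{-i(\omega/a)\log|z|},\qquad f(0)=0.$$
This map is continuous, and away from $0$ its derivative has norm at most $1+|\omega/a|$. Its inverse is obtained by changing the sign of $\omega$. So $f$ is bi-Lipschitz. It satisfies
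$$f(e^{(a+i\omega)t}z)=e^{at}f(z).$$

In the real Jordan decomposition of $A$, apply $f$ on each plane that corresponds to a pair of $1\times1$ blocks $a\pm i\omega$ with $a\omega\ne0$. Use the identity on the other summands. This is a bi-Lipschitz conjugacy from $e^{tA}$ to $e^{t\hat A}$, where $\hat A$ is obtained by replacing each $1\times1$ block off the imaginary axis by its real part. Construct $\hat B$ in the same way.

By (b) and (c), the Jordan blocks of $\hat A$ and $\hat B$ agree, except possibly for the nonzero real $1\times1$ blocks. By (a), these agree too. So $\hat A$ and $\hat B$ are similar, and $e^{tA}$ and $e^{tB}$ are Lipschitz conjugate. ∎
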